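\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dia}{\hfill$\diamond$}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Counting the Pieces of Near-Circuit Hypersurfaces by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a real polynomial in $n$ variables with $n+3$ terms and an
$n$-dimensional Newton polytope. A theorem of Deng, Rojas, and Russell states
that the positive zero set of $f$ has at most $3$ connected components. We give
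a short, self-contained proof that uses only convexity and calculus. It allows
real exponents, singular zero sets, and exponent vectors in special position.
It also shows that $3$ components can occur only if exactly two coefficients
have one sign and the other $n+1$ exponent vectors are affinely independent.
\end{abstract}

\keywords{Fewnomial, Exponential Sum, Connected Component, Convexity}

\maketitle

\section{Introduction}
How many connected components, or \emph{pieces}, can the zero set $Z_+(f)$ of a
real polynomial $f$ have in the open positive orthant $\R^n_+$? For $n=1$,
Descartes' Rule of Signs gives an answer that does not involve the degree.
Khovanskii \cite{Kho} found such a bound for every $n$, and it was subsequently
lowered by Li, Rojas, and Wang \cite{LRW}, by Perrucci \cite{Per}, and by Bihan,
Rojas, and Sottile \cite{BRS,BS}.

Call $f$ an \emph{honest $n$-variate $(n+k)$-nomial} if it has exactly $n+k$
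terms and no affine hyperplane of $\R^n$ contains all of its exponent vectors.
The case $k=3$ is known as the \emph{near-circuit} case. Developing a method of
Forsg{\aa}rd, Nisse, and Rojas \cite{FNR}, Bihan, Humbert, and Tavenas
\cite{BHT} showed that a smooth near-circuit hypersurface has at most
$\lfloor (n-1)/2\rfloor+3$ pieces. Deng, Rojas, and Russell
\cite[Thm.\ 1.1]{DRR} then removed the dependence on $n$. Their theorem is the
first assertion below, and our purpose is to give an elementary proof of it. The
second assertion is a by-product.

\begin{thm}\label{thm:main}
If $f$ is an honest $n$-variate $(n+3)$-nomial with real coefficients and real
exponents, then $Z_+(f)$ has at most $3$ pieces. If it has exactly $3$, then one
of $\pm f$ has exactly two positive coefficients, and the exponent vectors of
its other $n+1$ terms are affinely independent.
\end{thm}

Another version of their paper \cite{DRR2} states the bound for generic
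coefficients and exponents. We make no genericity assumption. The bound is
attained for every $n$.

\begin{exa}
For $n=1$ take $(x-1)(x-2)(x-3)$. For $n\geq2$ take
\[
f=x_1+x_2-1-\tfrac65x_1x_2^4-\tfrac65x_1^4x_2-x_3-\cdots-x_n .
\]
Up to sign, the case $n=2$ is the example from \cite{PRT} used in \cite{DRR}.
When $(x_1,x_2)$ is $(s,4s)$ or $(4s,s)$ we have $f\leq 5s-1-312s^5<0$, because
$5s\leq 4\cdot\frac14+256s^5$ by the arithmetic-geometric mean (AM--GM)
inequality. The hyperplanes $x_2=4x_1$ and $x_1=4x_2$ therefore miss $Z_+(f)$,
and they cut $\R^n_+$ into three convex regions. Each region contains a point
where $f>0$, and hence a zero of $f$: take $(x_1,x_2)$ to be $(2,\eps)$,
$(\frac23,\frac23)$, or $(\eps,2)$, and $x_3=\cdots=x_n=\eps$, with $\eps>0$
small. \dia
\end{exa}

The proof in \cite{DRR} varies the coefficients of $f$. It starts from a bound
of \cite{BHT} for the outer chambers of the $\cA$-discriminant curve, estimates
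the depth of the other chambers, follows the signature of a Hessian along the
curve, and applies Morse theory in a case analysis on the number of cusps.

Here $f$ stays fixed, and we sort its exponent vectors by the signs of their
coefficients. For $n\geq2$ the smaller class, say the positive one, has at most
$n$ elements and so lies in a hyperplane. After a change of variables $f$ is
then concave in one direction, which reduces the problem to counting the pieces
of $\{f\geq0\}$. If the negative class also lies in a hyperplane, the same
observation gives the bound $2$ (Section \ref{sec:normal}). Otherwise there are
at most two positive terms. Then $\{f\geq0\}$ is swept out by a one-parameter
family of convex sets, and the count comes down to the convexity of a single
rational function of one variable (Section \ref{sec:two}).

Several ingredients have precedents. Feliu and Telek \cite{FT} bounded the
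number of pieces of $\{f<0\}$ by restricting $f$ to parallel lines in
logarithmic coordinates. Proposition \ref{prop:hyp}(i) below is the closed-set
analogue of a special case of their Theorem 3.8, and the convexity we use for a
single positive term appears in their Theorem 3.4. Deng, Rojas, and Telek
\cite{DRT} applied related sign conditions to near-circuit discriminants.
Bounding a sum from below by weighted geometric means is the basic device of
geometric programming \cite{DPZ}, and passing from the variables to the weights
is a form of Toland's duality \cite{Tol}. Our test for when one of the convex
sets is empty is essentially the nonnegativity criterion for circuit
polynomials \cite{IdW}. We prove everything we need from these sources.

\section{Preliminaries}
We write $b_0(S)$ for the number of pieces of a set $S$. A continuous image of
$S$ has at most $b_0(S)$ pieces. Inequalities between vectors are meant
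coordinate-wise.

\subsection{Exponential Sums and Their Signs}
Replacing each variable $x_i$ by $e^{x_i}$, we work from now on with an
exponential sum
\[
f(x)=\sum_{\alpha\in\cA}c_\alpha e^{\alpha\cdot x},\qquad
\cA\subset\R^n\text{ finite},\quad c_\alpha\in\R\setminus\{0\},
\]
and its zero set $Z_\R(f)\subseteq\R^n$, which is homeomorphic to the original
positive zero set. As before, $f$ is \emph{honest} if $\cA$ lies in no affine
hyperplane. Let $\cA_+$ and $\cA_-$ be the sets of $\alpha\in\cA$ with
$c_\alpha>0$ and $c_\alpha<0$ respectively. Then $f=f_+-f_-$, where
$f_\pm=\sum_{\alpha\in\cA_\pm}|c_\alpha|e^{\alpha\cdot x}$. If $\cA_-$ is
nonempty, H\"older's inequality shows that \emph{$\log f_-$ is convex}.

\subsection{The Weighted AM--GM Inequality}
For $m\geq1$ let
$\Delta_m=\{y\in\R^{m+1}_+\mid y_0+\cdots+y_m=1\}$ be the open simplex. We use
the following classical form of the inequality, with the convention
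$0\log0=0$.

\begin{lem}\label{lem:amgm}
Let $w\in\R^{m+1}$ have coordinate sum $\sigma>0$, and put
$L(y)=\sum_jw_j\log y_j$ for $y\in\Delta_m$. If some $w_j$ is negative, then
$L$ is unbounded above. If $w\geq0$, then
\[
\sup L=\sum_jw_j\log w_j-\sigma\log\sigma .
\]
This supremum is attained at $y=w/\sigma$ if $w>0$, and is not attained if some
$w_j=0$.
\end{lem}

\begin{proof}
If $w_j<0$, let $y_j\to0$ while keeping the other coordinates equal to one
another. If $w\geq0$, put $p=w/\sigma$. From $\log t\leq t-1$ we get
\[
\sum_{p_j>0}p_j\log\frac{y_j}{p_j}\ \leq\ \Big(\sum_{p_j>0}y_j\Big)-1\ \leq\ 0,
\]
and the last inequality is strict if some $p_j=0$. The left side tends to $0$
as $y\to p$, and it vanishes at $y=p$ if $p>0$.
\end{proof}

\section{Normal Forms When the Positive Exponents Lie in a Hyperplane}
\label{sec:normal}
In this section $f$ may have any number of terms.

\begin{lem}\label{lem:normal}
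Suppose $f$ is honest and $\cA_+$ lies in an affine hyperplane. Then, after a
homeomorphism $x\mapsto(z,\tau)$ from $\R^n$ onto $\R^{n-1}\times\R$ and
multiplication by a positive function, $f$ takes one of the two forms
\[
g(z)-e^\tau\qquad\text{or}\qquad g(z)-\tau^2,
\]
where $g\colon\R^{n-1}\to\R$ is continuous.
\end{lem}

\begin{proof}
Multiplying $f$ by an exponential and changing variables linearly, we may
assume that every point of $\cA_+$ has last coordinate $0$. Write
$x=(z,t)\in\R^{n-1}\times\R$ and $f=f_0(z)-G(z,t)$, where $-G$ is the sum of
the terms involving $t$. All coefficients of $G$ are positive, and $G\neq0$
because $f$ is honest.

If the exponents of $t$ in $G$ all have the same sign, put $g=f_0$ and
$\tau=\log G$. This gives the first form. Otherwise $G\to+\infty$ as
$t\to\pm\infty$. Since $\partial_t^2G>0$, the function $G(z,\cdot)$ then has a
unique critical point $m(z)$, its minimum, and $m$ is continuous by the
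Implicit Function Theorem. We get the second form by putting
\[
g(z)=f(z,m(z)),\qquad \tau=\sign(t-m(z))\sqrt{G(z,t)-G(z,m(z))}.
\]
In both cases $\tau(z,t)$ is continuous, and each $\tau(z,\cdot)$ is a monotone
bijection of $\R$. So $(z,t)\mapsto(z,\tau)$ is a continuous bijection. It maps
an open box $U\times(t_1,t_2)$ onto the open region over $U$ between the graphs
of $\tau(\cdot,t_1)$ and $\tau(\cdot,t_2)$, and is thus a homeomorphism.
\end{proof}

\begin{prop}\label{prop:hyp}
Suppose $f$ is honest and $\cA_+$ lies in an affine hyperplane. Then
\begin{itemize}
\item[(i)] $b_0(\{f\leq0\})\leq2$, and
\item[(ii)] $b_0(Z_\R(f))\leq\max\{2,\,b_0(\{f\geq0\})\}$.
\end{itemize}
\end{prop}

\begin{proof}
We use the coordinates of Lemma \ref{lem:normal}.

(i) Every point of $\{f\leq0\}$ is joined within this set, by a segment in the
$\tau$-direction, to the graph $\tau=1+|g(z)|$ in the first form, and to one of
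the two graphs $\tau=\pm(1+|g(z)|)$ in the second. These graphs are connected
and lie in $\{f\leq0\}$.

(ii) Let $D$ be the image of $\{f\geq0\}$ under $(z,\tau)\mapsto z$, so that
$b_0(D)\leq b_0(\{f\geq0\})$. In the first form, $Z_\R(f)$ is the graph of
$\log g$ over $D=\{g>0\}$, and it has $b_0(D)$ pieces. In the second form,
$Z_\R(f)$ is the union of the two graphs $\tau=\pm\sqrt g$ over $D=\{g\geq0\}$.
If $D=\R^{n-1}$, this union has at most $2$ pieces. Otherwise each piece $E$ of
$D$ contains a zero of $g$, namely the first zero on a segment running from a
point of $E$ to a point outside $D$. The two graphs over $E$ therefore meet,
and $b_0(Z_\R(f))\leq b_0(D)$.
\end{proof}

\section{Near-Circuits with Two Positive Terms}\label{sec:two}
We now treat the only configuration that can produce a third piece, and then
deduce the theorem.

\begin{prop}\label{prop:two}
Suppose $\cA_+$ consists of two points and $\cA_-$ consists of $n+1$ affinely
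independent points. Then $X=\{f\geq0\}$ has at most $3$ pieces.
\end{prop}

\begin{proof}
Divide every term of $f_+$ and $f_-$ by $f_-$. Call the resulting positive
functions $u,v$ for $f_+$, and $y_0,\ldots,y_n$ for $f_-$. Then
$X=\{u+v\geq1\}$, and $\log u$ and $\log v$ are concave in $x$ because
$\log f_-$ is convex. By affine independence, the functions $\log(y_j/y_0)$,
$1\leq j\leq n$, are affine coordinates on $\R^n$. Hence $x\mapsto y$ is a
homeomorphism from $\R^n$ onto $\Delta_n$. Let $\beta,\gamma\in\R^{n+1}$ be the
barycentric coordinates of the two points of $\cA_+$ with respect to $\cA_-$.
Then $\sum_j\beta_j=\sum_j\gamma_j=1$, and there are real constants $a,b$ with
\begin{equation}\label{eq:uv}
\log u=a+\sum_j\beta_j\log y_j,\qquad \log v=b+\sum_j\gamma_j\log y_j .
\end{equation}

\smallskip
\textbf{Step 1: Covering $X$ by convex sets.} For $r>0$ put
\[
\Phi_r=\log u+r\log v-r\log r+(1+r)\log(1+r),\qquad
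V_r=\{x\in\R^n\mid\Phi_r(x)\geq0\}.
\]
Each $\Phi_r$ is concave, so each $V_r$ is convex. Apply Lemma \ref{lem:amgm}
to the weights $(1,r)$ and the point $(u,v)/(u+v)\in\Delta_1$. This gives
$\Phi_r\leq(1+r)\log(u+v)$, with equality when $r=v/u$. Therefore
\[
X=\bigcup_{r\in R}V_r,\qquad\text{where } R=\{r>0\mid V_r\neq\emptyset\}.
\]
To describe $R$, put $w(r)=\beta+r\gamma$, whose coordinate sum is $1+r$. When
$w(r)\geq0$, put
\[
h(r)=a+br-r\log r+\sum_jw_j(r)\log w_j(r).
\]
By \eqref{eq:uv} and Lemma \ref{lem:amgm}, now with the weights $w(r)$, each
$r>0$ is of one of three types.
\begin{itemize}
\item[(A)] Some $w_j(r)$ is negative. Then $\sup\Phi_r=+\infty$, so $r\in R$.
\item[(B)] $w(r)>0$. Then $\Phi_r$ has maximum $h(r)$, attained at the point
$x(r)$ where $y=w(r)/(1+r)$. So $r\in R$ if and only if $h(r)\geq0$.
\item[(C)] $w(r)\geq0$ and some $w_j(r)=0$. Then $\sup\Phi_r=h(r)$ is not
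attained. So $r\in R$ if and only if $h(r)>0$.
\end{itemize}

\smallskip
\textbf{Step 2: $b_0(X)\leq b_0(R)$.} For $r\in R$, let $X_r$ be the piece of
$X$ containing $V_r$. Every piece of $X$ arises in this way, so it suffices to
show that $r\mapsto X_r$ is locally constant on each interval $J\subseteq R$.
Let $r_0\in J$. If $r_0$ has type (A) or (C), there is a point where
$\Phi_{r_0}>0$, and this point lies in $V_r$ for all $r$ near $r_0$. If $r_0$
has type (B), then so do all $r\in J$ near $r_0$, and for these $r$ the points
$x(r)\in V_r$ trace a continuous path in $X$. In either case $X_r=X_{r_0}$ for
all $r\in J$ near $r_0$.

\smallskip
\textbf{Step 3: $b_0(R)\leq3$.} If $R$ had four or more pieces, we could choose
\[
0<r_1<r_2<r_3<r_4<r_5\qquad\text{with}\quad r_2,r_4\in R,\quad
r_1,r_3,r_5\notin R .
\]
By (A) we have $w(r_1)\geq0$ and $w(r_5)\geq0$. Each affine function $w_j$ is
thus either positive on $I=(r_1,r_5)$ or identically zero. It follows that $h$
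is continuous on $[r_1,r_5]$ and smooth on $I$, and that the points of $I$ are
either all of type (B) or all of type (C). In both cases
\[
h(r_1)\leq h(r_2)>h(r_3)<h(r_4)\geq h(r_5).
\]
By the Mean Value Theorem, $h'$ takes values that are $\geq0$, $<0$, $>0$,
$\leq0$ at four successive points of $I$. Hence $h''$ has the signs $-,+,-$ at
three successive points of $I$.

Now discard the indices $j$ with $w_j\equiv0$. These have $\beta_j=\gamma_j=0$,
so we still have $\sum_j\beta_j=1$ and $\sum_jw_j=1+r$. On $I$ we have
$h''(r)=\sum_j\gamma_j^2/w_j-1/r$, and substituting $r\gamma_j=w_j-\beta_j$
gives
\begin{equation}\label{eq:key}
r^2h''(r)=\sum_j\Big(w_j-2\beta_j+\frac{\beta_j^2}{w_j}\Big)-r
=\sum_j\frac{\beta_j^2}{\beta_j+r\gamma_j}-1 .
\end{equation}
The denominators are positive on $I$, so the right side is a convex function of
$r\in I$. A convex function cannot have the signs $-,+,-$. This contradiction
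shows that $b_0(X)\leq b_0(R)\leq3$.
\end{proof}

\begin{rem}
The right side of \eqref{eq:key} is the function \cite[(2.3)]{DRR}, evaluated at
$(1,r)$, whose zeros locate the cusps of the $\cA$-discriminant curve. Section
\ref{sec:normal} lets us consider it only for a sign distribution that makes it
convex. \dia
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=1$ we use Descartes' Rule of Signs, which holds for real exponents: the
number of positive roots is at most the number of sign changes in the
coefficients, ordered by exponent. Four terms thus give at most three roots,
and three roots force two coefficients of each sign.

Let $n\geq2$. Replacing $f$ by $-f$ if necessary, we may assume that
$|\cA_+|\leq\lfloor(n+3)/2\rfloor\leq n$. Then $\cA_+$ lies in an affine
hyperplane, so Proposition \ref{prop:hyp}(ii) gives
\[
b_0(Z_\R(f))\leq\max\{2,\,b_0(X)\},\qquad\text{where } X=\{f\geq0\}.
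\]
If $\cA_-$ lies in no affine hyperplane, then $|\cA_-|\geq n+1$ and so
$|\cA_+|\leq2$. The following cases are therefore exhaustive.
\begin{itemize}
\item \textbf{$\cA_-$ lies in an affine hyperplane.} Proposition
\ref{prop:hyp}(i), applied to $-f$, gives $b_0(X)\leq2$.
\item \textbf{$\cA_+$ has at most one point.} Then $X$ is empty, or it is the
convex set on which the concave function $\log f_+-\log f_-$ is nonnegative. So
$b_0(X)\leq1$.
\item \textbf{$\cA_+$ has two points and $\cA_-$ is affinely independent.}
Proposition \ref{prop:two} gives $b_0(X)\leq3$.
\end{itemize}
Thus $Z_\R(f)$ has at most $3$ pieces, and it can have $3$ only in the last
case.
\end{proof}

\end{document}
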